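# Inference on panel data without clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Standard errors for panel regressions usually require a description of which observations are nearly independent, such as a clustering, a distance, or a mixing condition. Can we do without one? This paper shows that we can when the errors are a sum of sign-symmetric shocks, each the product of an exposure vector and a time path. The shocks are unobserved, may overlap, and are unrestricted in number, strength, persistence and tail behavior. We construct a confidence interval with finite-sample coverage over this entire class. For regular designs and weakly dependent errors, its length is of order $\log(1/\alpha)/\sqrt{NT}$, and we prove that this order is optimal in $N$, $T$ and $\alpha$. The main tool is a dimension-free self-normalized inequality for the trace of a random signed sum of rank-one matrices. A variant with a much smaller constant is asymptotically valid without symmetry. If shocks of rank two are allowed, the $\sqrt{NT}$ rate becomes unattainable.

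## 1 Introduction

### 1.1 Setting

We observe $N$ units at $T$ times and write the linear model in terms of $N\times T$ matrices:
$$Y=\beta Z+\sum_{d=1}^D\gamma_dX^{(d)}+\epsilon. \tag{1.1}$$
The covariate of interest $Z$ and the controls $X^{(d)}$ are fixed, and the controls may include unit and time dummies. We want a confidence interval for $\beta$.

Most analyses assume that known clusters of units have independent errors. Spector, Barber and Candès (2025) give evidence that the resulting variance estimates can be several times too small. Their mosaic intervals replace independence by a joint invariance assumption. However, the analyst must still name the clusters, and a shock that crosses cluster boundaries can violate both assumptions. This paper asks whether any knowledge of the clusters is needed.

As notation, $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$ are the operator, Frobenius and nuclear norms, and $\lambda_j(Z)$ is the $j$th largest singular value. We write $Z_{>m}$ for $Z$ minus a best rank-$m$ approximation, and $|\mathrm{CI}|$ for the length of an interval.

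### 1.2 Contribution

We assume that
$$\epsilon_{i,t}=\sum_{k=1}^K a_{k,i}\,b_{k,t},$$
where the sign of each term can be flipped without changing the joint law of the terms. The analyst knows nothing about $K$, the exposures $a_k$ or the paths $b_k$. We call this *hidden invariance*. It covers symmetric errors with unknown overlapping groups, factor and shift-share errors with any number of factors, and Gaussian errors with unrestricted spatial and serial covariance factors.

**Contribution 1: finite-sample validity.** We give an explicit interval that covers $\beta$ with probability at least $1-\alpha$ under hidden invariance alone (Theorem 3.1). It uses no clustering, distance, bandwidth or bound on the number of factors. A second interval is asymptotically valid for asymmetric shocks (Theorem 3.2).

**Contribution 2: optimal length.** When the errors happen to be weakly dependent with scale $\sigma$ and the design is regular, our interval has expected length $O(\sigma\log(1/\alpha)/\sqrt{NT})$. No valid interval improves on this order (Corollary 4.1). An oracle who knows that the errors are i.i.d. Gaussian attains $\sigma\sqrt{\log(1/\alpha)/(NT)}$. The price of knowing nothing about the shocks is therefore a factor of order $\sqrt{\log(1/\alpha)}$, which does not grow with $N$ or $T$.

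**Contribution 3: limits.** Bounded intervals require $Z$ to have rank at least of order $\log(1/\alpha)$. If shocks may have rank two, the optimal length in regular designs grows by a factor of order at least $\sqrt{\min(N,T)}$ at any fixed level (Theorem 4.1).

### 1.3 Practical implications

In our results, the rank of the regressor plays the role usually played by the number of clusters. A policy adopted at a single date has rank one and cannot be told apart from a hidden shock. A policy adopted at many dates can.

The finite-sample constant is large. At $\alpha=0.05$, the interval of Theorem 3.1 is bounded only when both dimensions of the panel are in the hundreds, so that theorem mainly establishes what is possible. The interval of Theorem 3.2 is the candidate for practical use. For i.i.d. Gaussian errors and an orthogonal design, the leading term of its half-length is about $7.4$ standard errors, compared with $1.96$ for the oracle. We report no experiments.

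### 1.4 Additional related literature

First, many methods relax cluster independence. Conley (1999) and Hounyo and Lin (2026) use known distances. Driscoll and Kraay (1998), Hidalgo and Schafgans (2021), Cai (2021) and Bai, Choi and Liao (2024) allow unknown cross-sectional dependence but restrict dependence over time. Leung (2022) needs no knowledge of the dependence structure, but assumes weak dependence and obtains a slower rate. These guarantees are asymptotic. Recent finite-sample methods require invariance under a known group of transformations (Spector et al., 2025; Guo, Toulis and Wang, 2026; Halkiewicz, 2026). Our transformations are unknown, so we cannot run a randomization test.

Second, Armstrong, Weidner and Zeleneev (2025) give asymptotic intervals under interactive fixed effects of any strength. Their factors may be endogenous, but they need an upper bound on the number of factors. Our shocks have random signs and their number is unrestricted. Adão, Kolesár and Morales (2019) show that shift-share errors of this kind can invalidate clustered standard errors. For a single matrix-normal observation, Hoff (2016) proves limits on detecting row dependence, and Hornstein et al. (2019) estimate means under sparsity.

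Third, we borrow several tools. Our matrix $\hat\Pi$ is a version of the $\Pi$ matrix of Chamberlain (1982), and we use its eigenvalues much as Ibragimov and Müller (2010) use cluster-level estimates. That determinants are affine along rank-one directions is classical, and is central to Marcus, Spielman and Srivastava (2015). For diagonal matrices, our determinant martingale is a betting product (Waudby-Smith and Ramdas, 2024). We also use the entropy argument of Marton (1996), second moments of characteristic polynomials as in Bordenave, Chafaï and García-Zelada (2022), and the second-moment method for spiked matrices (e.g., Montanari, Reichman and Zeitouni, 2015). To our knowledge, Proposition 3.2 and its consequences are new.

## 2 Hidden invariance

**Assumption HI (hidden invariance).** For some $K$, we have $\epsilon=\sum_{k=1}^KE_k$, where the $E_k$ are random matrices of rank at most one and
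$$(E_1,\dots,E_K)\overset d=(s_1E_1,\dots,s_KE_K)\quad\text{for all }s\in\{-1,1\}^K.$$

The assumption is preserved by adding independent error components and by multiplying $\epsilon$ by fixed matrices on either side. We give four examples.

**Example 1 (one-way and two-way clustering).** The rows of $\epsilon$ are independent symmetric vectors, or the columns are, or $\epsilon$ is the sum of two independent matrices of these types.

**Example 2 (unknown groups).** Each group $g$ of units receives an independent symmetric time series $b_g$, so $\epsilon_{i,t}=\sum_g\mathbb I(i\in g)\,b_{g,t}$. Groups may be singletons, states, industries or social circles, and may overlap arbitrarily.

**Example 3 (factors).** We have $\epsilon=\sum_ka_kb_k^\top$, where the paths $b_k$ are independent and symmetric given the loadings, or vice versa. We allow $K>NT$.

**Example 4 (sums of separable covariances).** The errors are centered Gaussian with covariance $\sum_j\Omega_j\otimes\Sigma_j$, for arbitrary cross-sectional covariances $\Omega_j$ and serial covariances $\Sigma_j$. Indeed, if $G$ has i.i.d. Gaussian entries, then $LGM=\sum_{i,t}G_{i,t}(Le_i)(M^\top e_t)^\top$.

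The assumption restricts the errors as follows.

- *Strength of dependence* is unrestricted. A shock may reach every unit and may have a unit root.
- *Magnitudes* are unrestricted. They may be dependent and need no moments.
- *Symmetry* is required for Theorem 3.1 but not for Theorem 3.2.
- *Leads and lags between units* are excluded. With square-integrable shocks, $\operatorname{Cov}(\epsilon_{i,t},\epsilon_{j,t'})=\operatorname{Cov}(\epsilon_{i,t'},\epsilon_{j,t})$. This is the main substantive restriction.

## 3 Inference without clusters

### 3.1 A spectral confidence interval

The idea is to reduce the panel to a square matrix equal to $\beta I$ plus noise, and then to measure the noise by the spectrum of that matrix.

1. *Reduction.* Using only the design, choose $n\ge2$, $A\in\mathbb R^{N\times n}$ and $B\in\mathbb R^{T\times n}$ such that
$$A^\top ZB=I_n,\qquad A^\top X^{(d)}B=0\quad\text{for all }d. \tag{3.1}$$
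Then $\hat\Pi:=A^\top YB=\beta I_n+W$, where $W:=A^\top\epsilon B$.

2. *Estimation.* Set $\hat\beta=\operatorname{tr}(\hat\Pi)/n$ and $W_0=\hat\Pi-\hat\beta I_n$.

3. *Scale.* Compute
$$R=\max\Big\{\|W_0\|,\ \max_{2\le j\le n}|\operatorname{tr}(W_0^j)|^{1/j}\Big\}.$$

4. *Interval.* With $c_\alpha=40\log(60/\alpha)$, report
$$\mathrm{CI}_{\rm spec}=\Big[\hat\beta-\frac{c_\alpha R}{n-c_\alpha},\ \hat\beta+\frac{c_\alpha R}{n-c_\alpha}\Big]$$
if $n>c_\alpha$, and report $\mathbb R$ otherwise.

**Theorem 3.1 (finite-sample validity).** Under Assumption HI, $\mathbb P(\beta\in\mathrm{CI}_{\rm spec})\ge1-\alpha$ for all $\alpha\in(0,1)$. It suffices that $W$, rather than $\epsilon$, satisfies Assumption HI.

**Remark 1 (a default reduction).** Suppose $T\le N$, transposing otherwise. Let $B$ have $n$ orthonormal columns, orthogonal to the constant vector if there are unit effects. Let $\tilde Z$ be the residual from regressing $ZB$ on the columns of all the $X^{(d)}B$. If $\tilde Z$ has rank $n$, take $A=\tilde Z(\tilde Z^\top\tilde Z)^{-1}$. In the basis $B$, this regresses each period's outcome on every period's covariates. The off-diagonal entries of $\hat\Pi$ are placebo coefficients.

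**Remark 2 (relation to mosaic inference).** The joint invariance assumption of Spector et al. (2025) allows each cluster's errors to be multiplied separately by a symmetric matrix $P$ with $P^2=I$. Average the units within each cluster and choose $B$ with $PB=-B$. Each cluster then contributes one rank-one term to $W$, and applying $P$ flips its sign. So for the cluster-averaged panel, joint invariance is a special case of the assumption in Theorem 3.1.

**Remark 3 (endogenous factors).** Suppose the errors also contain an arbitrary fixed matrix of rank at most $q$. By Lemma C.1, the interval remains valid if we replace $\alpha$ by $2^{-q}\alpha$.

Why should the spectrum measure uncertainty? The eigenvalues of $\hat\Pi$ satisfy the same variance formula as independent cluster-level estimates.

**Proposition 3.1.** Suppose Assumption HI holds with square-integrable shocks, and let $\zeta_1,\dots,\zeta_n\in\mathbb C$ be the eigenvalues of $\hat\Pi$. Then
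$$\operatorname{Var}(\hat\beta)=\mathbb E\Big[\frac1{n(n-1)}\sum_{i=1}^n(\zeta_i-\hat\beta)^2\Big].$$

This unbiased estimator can be negative, so it does not give an interval by itself.

### 3.2 Key technical ingredient: a self-normalized trace inequality

**Proposition 3.2.** Let $E_1,\dots,E_K$ be fixed real $n\times n$ matrices of rank at most one, and let $W=\sum_ks_kE_k$ for independent uniform signs $s_k$. Compute $R$ from $W_0=W-(\operatorname{tr}W/n)I$, and set $S=R+|\operatorname{tr}W|/n$. Then
$$\mathbb P\big(|\operatorname{tr}W|>tS\big)\le60e^{-t/40}\quad\text{for all }t>0.$$

The constants do not depend on $n$, $K$ or the $E_k$, and the normalizer depends only on the sum $W$.

The proof starts from the identity $\mathbb E\det(I+zW)=1$. When $zS$ is small, this determinant is roughly $\exp(z\operatorname{tr}W)$, which suggests Markov's inequality. There are two obstacles: the determinant may be very negative on other outcomes, and the right $z$ depends on the data. For the first, we reveal the signs one at a time and delete a pair of singular directions whenever the running sum becomes too large. A second supermartingale pays for the deletions. For the second, we show that only $O(t)$ values of $z$ matter.

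### 3.3 Robustness to violations of the invariance assumption

We now drop symmetry and consider a triangular array of datasets with $n\to\infty$.

**Assumption 3.1.** We have $W=\sum_{k\le K}D_k$, where $(D_k)$ is a square-integrable martingale difference sequence of matrices of rank at most one.

**Assumption 3.2.** $\mathbb E\|W\|>0$ and $\operatorname{Var}(\|W\|)/(\mathbb E\|W\|)^2\to0$.

Assumption 3.1 holds for independent mean-zero shocks with finite variance. This includes classical cluster independence after averaging within clusters. Assumption 3.2 rules out a dominant direction of noise. For example, suppose the shocks are fixed matrices multiplied by independent centered exponential variables. The Poincaré inequality gives $\operatorname{Var}(\|W\|)\le4\sup\operatorname{Var}(a^\top Wb)$, with the supremum over unit vectors $a,b$.

Define the interval below, interpreted as $\mathbb R$ if $W_0=0$ or the series diverges:
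$$\mathrm{CI}_{\rm asy}=\hat\beta\pm\frac{\|W_0\|}{n}\Big(\log\frac2\alpha+\sum_{j\ge2}\frac{|\operatorname{tr}(W_0^j)|}{j\,\|W_0\|^j}\Big).$$

**Theorem 3.2 (robust intervals).** Under Assumptions 3.1 and 3.2, $\liminf_{n\to\infty}\mathbb P(\beta\in\mathrm{CI}_{\rm asy})\ge1-\alpha$.

The proof needs neither a central limit theorem nor a consistent variance estimator. When $W$ has i.i.d. Gaussian entries, $\|W_0\|/n$ is asymptotically two standard errors. This gives the figure $2\log40\approx7.4$ in Section 1.3.

## 4 Optimal length

### 4.1 Upper bounds

**Proposition 4.1.** Suppose the shocks $E_k$ are independent, mean zero and of rank at most one. Suppose also that $\mathbb E\exp\langle H,\epsilon\rangle\le\exp(\sigma^2\|H\|_F^2/2)$ for all $H$. If $n\ge2c_\alpha$, then for a universal constant $C$,
$$\mathbb E|\mathrm{CI}_{\rm spec}|\le C\,c_\alpha\,\frac{\sigma\|A\|\|B\|}{\sqrt n}.$$

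For Gaussian errors, the moment condition says that the covariance matrix has eigenvalues at most $\sigma^2$. It imposes no sparsity, stationarity or decay of correlations.

**Remark 4 (general regressors).** Without controls, we may build $A$ and $B$ from the top $n$ singular pairs of $Z$, so that $\|A\|\|B\|=1/\lambda_n(Z)$. Let $k=\lceil2c_\alpha\rceil$. Since $\|Z_{>k}\|_F^2\le\max_{n>k}\{n\lambda_n(Z)^2\}\log\min(N,T)$, the best $n$ gives
$$\mathbb E|\mathrm{CI}_{\rm spec}|\le Cc_\alpha\,\sigma\sqrt{\log\min(N,T)}\big/\|Z_{>k}\|_F.$$

### 4.2 Lower bounds

Call an interval *valid* if it has coverage at least $1-\alpha$ for all $\beta$, all $\gamma$ and all error laws satisfying Assumption HI. Let $\mathbb P_b$ be the law of $Y$ when $\beta=b$, $\gamma=0$ and the errors are i.i.d. $\mathcal N(0,\sigma^2)$.

**Theorem 4.1 (lower bounds).** Let $\alpha\le1/16$, let $m=\lfloor\log_4(1/(4\alpha))\rfloor$, and let $\mathrm{CI}$ be any valid interval. Interpret $1/0$ as $\infty$.

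(a) With $\mathbb P_0$-probability at least $1/2$, we have $|\mathrm{CI}|\ge\sigma/(4\|Z_{>m}\|_F)$.

(b) There is an $n_\alpha$ depending only on $\alpha$ such that, if $\min(N,T)\ge n_\alpha$, then with $\mathbb P_0$-probability at least $1/2$,
$$|\mathrm{CI}|\ge\frac{m\,\sigma}{16\,\|Z_{>m}\|\sqrt{\min(N,T)}}.$$

(c) Suppose $\mathrm{CI}$ remains valid when Assumption HI allows shocks of rank two. Then for some $b$, we have $|\mathrm{CI}|\ge\sigma/(5\|Z\|)$ with $\mathbb P_b$-probability at least $1/2$.

After reparametrizing (1.1), the same bounds hold with $Z$ replaced by $Z$ minus any linear combination of the controls.

We call a design *$\kappa$-regular* if two conditions hold. First, (3.1) has a solution with $n\ge\min(N,T)/\kappa$ and $\|A\|\|B\|\le\kappa/\sqrt{\max(N,T)}$. Second, $Z$ minus some combination of the controls has operator norm at most $\kappa\sqrt{\max(N,T)}$.

For example, suppose there are two-way fixed effects and $D_0$ other controls, and $Z$ is a combination of the controls plus i.i.d. standard Gaussian noise. Use Remark 1 with $n=\min\{T-1,\lfloor(N-1)/(D_0+2)\rfloor\}$. Standard bounds on Gaussian singular values (Vershynin, 2018) show that the design is $\kappa$-regular with probability tending to one, where $\kappa$ depends only on $D_0$.

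Proposition 4.1 and Theorem 4.1(b) immediately give our optimality result.

**Corollary 4.1.** Suppose the design is $\kappa$-regular, $\alpha\le1/16$, and $\min(N,T)$ is large enough in terms of $\alpha$ and $\kappa$. Then, with constants depending only on $\kappa$,
$$\inf_{\mathrm{CI}\text{ valid}}\mathbb E_0|\mathrm{CI}|\asymp\frac{\sigma\log(1/\alpha)}{\sqrt{NT}}.$$
Moreover, $\mathrm{CI}_{\rm spec}$ achieves this order simultaneously over all error laws in Proposition 4.1, without knowing $\sigma$.

## 5 Discussion

When errors are built from symmetric rank-one shocks, finite-sample inference at the $\sqrt{NT}$ rate requires no knowledge of which observations are dependent. Several limitations remain.

- *Constants.* We determine the optimal length only up to a constant, and $c_{0.05}\approx284$ is probably far too large. When trustworthy clusters are known, mosaic intervals will typically be much shorter.
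- *Strong factors.* Theorem 3.1 holds under factors of any strength, but a strong factor can inflate $\|W_0\|$ far more than it inflates the variance of $\hat\beta$. We do not claim optimal length there.
- *General regressors.* Remark 4 and Theorem 4.1(a) differ by logarithmic factors, and by a constant factor in the number of singular values removed.
- *Leads and lags.* By Theorem 4.1(c), shocks that travel between units need some further restriction if the rate is to be preserved.

## A Proofs for finite-sample validity results

We repeatedly use the following identity. If $D$ has rank at most one and $I+zM$ is invertible, then
$$\det(I+z(M+D))=\det(I+zM)\,\big(1+z\operatorname{tr}[(I+zM)^{-1}D]\big). \tag{A.1}$$

### A.1 Proof of Proposition 3.2

Write $\theta=\operatorname{tr}W$ and note that $\|W\|\le S$. We first prove three lemmas.

**Lemma A.1 (determinants and traces).** Let $z>0$ and $\phi(M)=\log\det(I+zM)-z\operatorname{tr}M$.

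(i) If $\theta\ge0$ and $zS\le1/10$, then $\phi(W)\ge-z\theta/20-1/90$.

(ii) If $\|M\|,\|M'\|\le1/(10z)$, then $|\phi(M)-\phi(M')|\le(z/9)\|M-M'\|_*$. Hence the two log-determinants differ by at most $(10z/9)\|M-M'\|_*$.

*Proof.* For (i), put $\delta=\theta/n$ and $z'=z/(1+z\delta)\le z$. Since $\operatorname{tr}W_0=0$,
$$\log\det(I+zW)=n\log(1+z\delta)-\sum_{j\ge2}\frac{(-z')^j\operatorname{tr}(W_0^j)}{j}. \tag{A.2}$$
The first term is at least $0.95z\theta$ because $0\le z\delta\le1/10$. We have $|\operatorname{tr}(W_0^j)|\le jR^j$ for every $j\ge2$. This holds by definition for $j\le n$, and follows from $|\operatorname{tr}(W_0^j)|\le n\|W_0\|^j$ for $j>n$. The series is therefore at most $\sum_{j\ge2}10^{-j}=1/90$ in absolute value.

For (ii), the gradient of $\phi$ is $z[(I+zM)^{-1}-I]^\top$. Its operator norm is at most $z/9$ on the convex set $\{\|M\|\le1/(10z)\}$. ∎

**Lemma A.2 (few directions have large variance).** Let $r\ge0$ and suppose $\mathbb P(\|W\|\le r)\ge e^{-\ell}$. Then $V=\sum_kE_kE_k^\top$ has at most $12\ell$ eigenvalues larger than $4r^2$.

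*Proof.* Suppose there are $d\ge1$ such eigenvalues. Whitening their eigenspace gives $F\in\mathbb R^{d\times n}$ with $FVF^\top=I_d$ and $r\|F\|\le1/2$. Write $FE_k=x_ky_k^\top$ with $\|y_k\|=1$, so that $\sum_kx_kx_k^\top=I_d$. Then $\sum_k\|x_k\|^2=d$ and $\|x_k\|\le1$. The matrix with columns $x_k$ has operator norm one, so for all real $b_k$,
$$\Big\|\sum_kb_kFE_k\Big\|_F^2\le\sum_kb_k^2. \tag{A.3}$$

Let $\nu$ be the law of the signs given $\|W\|\le r$. Set $b_k=\mathbb E_\nu[s_k\mid s_1,\dots,s_{k-1}]$ and $h=\sum_k\mathbb E_\nu b_k^2$. The relative entropy of $\nu$ with respect to the uniform law is at most $\ell$. The chain rule and Pinsker's inequality give $h\le2\ell$. By orthogonality of martingale differences,
$$\mathbb E_\nu\Big\|\sum_k(s_k-b_k)FE_k\Big\|_F^2=\sum_k\|x_k\|^2(1-\mathbb E_\nu b_k^2)\ge d-h.$$
Under $\nu$ we have $\|FW\|_F\le\sqrt d/2$. By (A.3) and the triangle inequality in $L^2(\nu)$, the left side is at most $(\sqrt d/2+\sqrt h)^2$. Since $\sqrt{5/6}-\sqrt{1/6}>1/2$, this forces $h\ge d/6$. Hence $d\le12\ell$. ∎

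**Lemma A.3 (a fixed scale).** Suppose $r>0$ and $\sum_kE_kE_k^\top\preceq4r^2I$. With $z=1/(10r)$,
$$\mathbb P\big(\|W\|\le r,\ \log\det(I+zW)\ge u\big)\le e^{-5u/8}\quad\text{for all }u.$$

*Proof.* The proof has three steps. Note that $\|E_k\|\le2r$.

**Step 1: deleting directions.** Let $W^{(k)}=\sum_{j\le k}s_jE_j$. Starting from $P_0=Q_0=I$, we construct adapted orthogonal projections $P_k,Q_k$ such that $H_k=P_kW^{(k)}Q_k$ has norm at most $7r$. At time $k$, form
$$\tilde H_k=H_{k-1}+s_kP_{k-1}E_kQ_{k-1},$$
which has norm at most $9r$. If $\|\tilde H_k\|\le7r$, leave the projections unchanged. Otherwise, let $(a,b)$ be a top singular pair of $\tilde H_k$, and set $P_k=P_{k-1}-aa^\top$ and $Q_k=Q_{k-1}-bb^\top$. Then $H_k=\tilde H_k-\|\tilde H_k\|ab^\top$. Because the update has rank one, $\|H_k\|=\lambda_2(\tilde H_k)\le\|H_{k-1}\|\le7r$.

Let $J$ be the total number of deletions, with times $\tau_i$ and pairs $(a_i,b_i)$. The $a_i$ are orthonormal, the $b_i$ are orthonormal, and $a_i^\top W^{(\tau_i)}b_i>7r$.

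**Step 2: a determinant martingale.** Define
$$M=\prod_{k=1}^K\frac{\det(I+z\tilde H_k)}{\det(I+zH_{k-1})}.$$
Each factor is positive since $9rz<1$, and has conditional mean one by (A.1). Thus $\mathbb EM=1$. At a deletion, (A.1) gives
$$\frac{\det(I+zH_k)}{\det(I+z\tilde H_k)}\le1+\frac{0.9}{0.1}=10.$$
Therefore $\det(I+zH_K)\le10^JM$. On the event $\{\|W\|\le r\}$, we have $\|H_K\|\le r$ and
$$\|W-H_K\|_*\le\|(I-P_K)W\|_*+\|P_KW(I-Q_K)\|_*\le2Jr.$$
On this event, Lemma A.1(ii) yields
$$\log\det(I+zW)\le\log M+(\log10+2/9)J\le\log M+2.7J. \tag{A.4}$$

**Step 3: paying for deletions.** Let $\xi_k=\sum_{i:\tau_i<k}a_i^\top E_kb_i$, which is predictable. With $\mu=3/(2r)$, the variable
$$L=\exp\Big(-\mu\sum_ks_k\xi_k-\frac{\mu^2}2\sum_k\xi_k^2\Big)$$
satisfies $\mathbb EL\le1$, since $\cosh x\le e^{x^2/2}$. Write $E_k=xy^\top$ with $\|y\|=1$. Cauchy–Schwarz and orthonormality of the $b_i$ give
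$$\xi_k^2\le\sum_{i\le J}(a_i^\top x)^2=\sum_{i\le J}a_i^\top E_kE_k^\top a_i.$$
Hence $\sum_k\xi_k^2\le4r^2J$. On $\{\|W\|\le r\}$, every deleted direction must have come back down:
$$-\sum_ks_k\xi_k=\sum_{i\le J}a_i^\top(W^{(\tau_i)}-W)b_i\ge6rJ.$$
So $\log L\ge4.5J$ on this event. Together with (A.4), this gives
$$\det(I+zW)^{5/8}\le M^{5/8}L^{3/8}\le\tfrac58M+\tfrac38L$$
on $\{\|W\|\le r\}$. The right side is nonnegative with mean at most one, so Markov's inequality applies. ∎

*Proof of Proposition 3.2.* Put $\ell=t/36$. The claim is trivial unless $\ell\ge1$, so assume this.

**Step 1: removing large variances.** Let $r_0$ be the smallest $r$ with $\mathbb P(\|W\|\le r)\ge e^{-\ell}$. Then
$$\mathbb P(\|W\|<r_0)\le e^{-\ell}. \tag{A.5}$$
By Lemma A.2, there is a deterministic orthogonal projection $P$ of corank at most $12\ell$ with $\sum_kPE_kE_k^\top P\preceq4r_0^2I$. Set $W'=PW$ and $\theta'=\operatorname{tr}W'$. Then
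$$\|W'\|\le S,\qquad|\theta-\theta'|\le\|W-W'\|_*\le12\ell S. \tag{A.6}$$

**Step 2: locating the trace.** We have $\theta'=\sum_ks_k\theta_k$, where $\theta_k=\operatorname{tr}(PE_k)$ and $|\theta_k|\le\|PE_k\|\le2r_0$. Let $v^2=\sum_k\theta_k^2$. If $v=0$, then (A.6) rules out $|\theta|>tS$, so assume $v>0$. Hoeffding's inequality gives
$$\mathbb P\big(|\theta'|>v\sqrt{2\ell}\big)\le2e^{-\ell}. \tag{A.7}$$
We also claim that
$$\mathbb P\big(2r_0<|\theta'|<ve^{-\ell}\big)\le3e^{-\ell}. \tag{A.8}$$
This event is empty unless $2r_0<ve^{-\ell}$. In that case, the Berry–Esseen theorem (with constant one) bounds the Kolmogorov distance between $\theta'/v$ and $\mathcal N(0,1)$ by $\sum_k|\theta_k|^3/v^3\le2r_0/v<e^{-\ell}$. The standard normal law gives mass at most $e^{-\ell}$ to $(-e^{-\ell},e^{-\ell})$, which proves (A.8).

**Step 3: a union bound over scales.** Suppose that $\theta>36\ell S$ and that none of the events in (A.5), (A.7) and (A.8) occurs. By (A.6), $\theta'>24\ell S\ge2r_0$. Hence $ve^{-\ell}\le\theta'\le v\sqrt{2\ell}$.

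Define the deterministic grid $y_i=ve^{-\ell+i/5}$ and $r_i=y_i/(19\ell)$. For some integer $0\le i\le7\ell$, we have $y_i\le\theta'<y_{i+1}$. Since $19e^{1/5}<24$, it follows that $r_i>S\ge r_0$. With $z=1/(10r_i)$, we have $z\theta'\ge1.9\ell$ and $zS\le1/10$. Lemma A.1 and (A.6) give
$$\begin{aligned}\log\det(I+zW')&\ge z\theta'-\frac z{20}(\theta'+12\ell S)-\frac1{90}-\frac z9\cdot12\ell S\\&\ge\Big(1.805-0.06-\frac2{15}\Big)\ell-\frac1{90}\ \ge\ 1.6\ell.\end{aligned}$$
Also $\|W'\|\le r_i$. For each $i$ with $r_i\ge r_0$, Lemma A.3 applied to $W'$ shows that these two inequalities hold together with probability at most $e^{-\ell}$.

The case $\theta<-36\ell S$ is symmetric. The total probability is at most
$$\big(6+2(7\ell+1)\big)e^{-\ell}=(14\ell+8)e^{-\ell}\le60e^{-0.9\ell}=60e^{-t/40}.\qquad∎$$

### A.2 Proof of Theorem 3.1

Under Assumption HI, $W$ has the law of $\sum_ks_kD_k$, where $D_k=A^\top E_kB$ has rank at most one and the signs are independent of $(D_k)$. We have $\hat\beta-\beta=\operatorname{tr}W/n$ and $W_0=W-(\operatorname{tr}W/n)I$. For $n>c_\alpha$, the interval therefore misses $\beta$ exactly when $|\operatorname{tr}W|>c_\alpha S$. Apply Proposition 3.2 conditionally on $(D_k)$. ∎

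### A.3 Proof of Proposition 3.1

A rank-one matrix satisfies $\operatorname{tr}(D^2)=(\operatorname{tr}D)^2$. Cross terms between different shocks have mean zero by sign invariance. Hence $\mathbb E\operatorname{tr}(W^2)=\mathbb E(\operatorname{tr}W)^2=n^2\operatorname{Var}(\hat\beta)$. The result follows from
$$\sum_i(\zeta_i-\hat\beta)^2=\operatorname{tr}(W_0^2)=\operatorname{tr}(W^2)-(\operatorname{tr}W)^2/n.\qquad∎$$

## B Proofs for robustness and length results

### B.1 Proof of Theorem 3.2

Let $r=\mathbb E\|W\|$. Fix $\eta\in(0,1/3)$, and put $z=(1-\eta)/r$ and $r'=(1+\eta)r$, so that $1-zr'=\eta^2$. By Assumption 3.2, $\rho:=\mathbb E(\|W\|/r-1)_+\to0$.

**Step 1: an approximate Markov inequality.** We show that for fixed $u$,
$$\mathbb P\big(\det(I+zW)\ge e^u\big)\le e^{-u}+o(1). \tag{B.1}$$
Let $W^{(k)}=\sum_{j\le k}D_j$, and let $\tau$ be the first $k$ with $\|W^{(k)}\|>r'$. The process $(\|W^{(k)}\|/r-1)_+$ is a submartingale, so $\mathbb P(\tau\le K)\le\rho/\eta$.

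For $k\le\tau$, set $f_k=1+z\operatorname{tr}[(I+zW^{(k-1)})^{-1}D_k]$. For $k>\tau$, set $f_k=1$. Each $f_k$ has conditional mean one. By (A.1), only $f_\tau$ can be negative, and $\det(I+zW)=\prod_kf_k$ when $\tau>K$.

Suppose $f_\tau<0$. Then $I+z(W^{(\tau-1)}+xD_\tau)$ is singular at $x=1/(1-f_\tau)\in(0,1)$. By convexity of the norm, $1\le(1-x)zr'+xz\|W^{(\tau)}\|$. Rearranging,
$$-f_\tau=\frac{1-x}x\le\frac{z\|W^{(\tau)}\|-1}{\eta^2}\le\frac{(\|W^{(\tau)}\|/r-1)_+}{\eta^2}.$$
Let $d_k$ be the conditional mean of the negative part of $f_k$. Optional stopping gives $\mathbb E\sum_kd_k\le\rho/\eta^2\to0$. The positive part $(f_k)_+$ has conditional mean $1+d_k\le e^{d_k}$, so $\prod_k(f_k)_+e^{-d_k}$ has mean at most one. Markov's inequality now proves (B.1).

**Step 2: the estimated scale.** Let $\theta=\operatorname{tr}W$ and $\delta=\theta/n$. Rank-one matrices satisfy $(\operatorname{tr}D)^2\le\|D\|_F^2$. By orthogonality, $\mathbb E\theta^2\le\mathbb E\|W\|_F^2\le n\mathbb E\|W\|^2$. Hence $\delta=o_P(r)$ and $\|W_0\|/r\to1$ in probability. With probability tending to one, $\hat z=1/\|W_0\|$ therefore satisfies $z<\hat z\le z/(1-2\eta)$.

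**Step 3: coverage.** Let $\Psi(x)=\sum_{j\ge2}x^j|\operatorname{tr}(W_0^j)|/j$ and $u=\log(2/\alpha)$. The interval lies above $\beta$ exactly when $\hat z\theta>u+\Psi(\hat z)$. Since $\Psi(x)/x$ is nondecreasing, on the event from Step 2 this implies $z\theta-\Psi(z)>(1-2\eta)u$. By (A.2) and $\log(1+x)\ge x/(1+x)$,
$$\log\det(I+zW)\ge\frac{z\theta-\Psi(z)}{1+z\delta}.$$
Since $z\delta=o_P(1)$, (B.1) shows that the interval lies above $\beta$ with probability at most $e^{-(1-3\eta)u}+o(1)$. Apply the same argument to $-W$ and let $\eta\to0$. ∎

### B.2 Proof of Proposition 4.1

The matrix $W$ satisfies the same moment condition as $\epsilon$, with $s=\sigma\|A\|\|B\|$ in place of $\sigma$. A standard net argument gives $\mathbb E\|W\|\le Cs\sqrt n$. Let $\Gamma_k$ be the covariance operator of $D_k=A^\top E_kB$. Then $\Gamma=\sum_k\Gamma_k\preceq s^2I$.

**Step 1: the characteristic polynomial.** Write $\det(I+zM)=\sum_jz^je_j(M)$. Let $T_j$ be the symmetric $j$-linear form with $T_j(M,\dots,M)=e_j(M)$. Since $e_j$ is affine along rank-one directions, $T_j$ vanishes whenever two arguments equal the same rank-one matrix. Thus
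$$e_j(W)=j!\sum_{k_1<\dots<k_j}T_j(D_{k_1},\dots,D_{k_j}).$$
The summands are orthogonal, so
$$\mathbb Ee_j(W)^2\le j!\,\langle T_j,\Gamma^{\otimes j}T_j\rangle\le s^{2j}j!\,\|T_j\|_F^2.$$
The polynomial $e_j$ is a signed sum of $n!/(n-j)!$ distinct squarefree monomials. Therefore $j!\|T_j\|_F^2=n!/(n-j)!\le n^j$. For $x=\max_{1\le j\le n}|e_j(W)|^{1/j}$ and $y>1$, we obtain $\mathbb P(x>ys\sqrt n)\le1/(y^2-1)$. Hence $\mathbb Ex\le3s\sqrt n$.

**Step 2: traces.** Newton's identities and induction give $|\operatorname{tr}(W^j)|\le(2^j-1)x^j$. Since $|\operatorname{tr}W|\le x$, the binomial theorem then gives $|\operatorname{tr}(W_0^j)|\le(3x)^j$. So $R\le\|W\|+3x$. Finally, $|\mathrm{CI}_{\rm spec}|\le4c_\alpha R/n$ when $n\ge2c_\alpha$. ∎

## C Proofs for lower bounds

### C.1 Two lemmas

**Lemma C.1 (adding a low-rank matrix).** Suppose $\epsilon=\epsilon_0+F$, where $\epsilon_0$ satisfies Assumption HI and $F$ is fixed with rank at most $q$. Then a valid interval misses $\beta$ with probability at most $2^q\alpha$. The same holds for mixtures of such laws.

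*Proof.* Split $F$ into $q$ matrices of rank at most one and give them independent uniform signs. The resulting errors satisfy Assumption HI, and all signs are positive with probability $2^{-q}$. ∎

The next lemma shows that $m$ hidden shocks can imitate a shift of order $m$ standard errors.

**Lemma C.2.** Fix $m\ge1$ and let $t=m/16$. Let $U\in\mathbb R^{n\times m}$ have uniformly random orthonormal columns, and let $G$ be an independent $n\times n$ standard Gaussian matrix. There is a matrix $C\in\mathbb R^{m\times m}$ with $\|C\|\le1/4$ such that, for
$$\Xi=(I-UCC^\top U^\top)^{1/2}G-\sqrt n\,UCU^\top,$$
the total variation distance between $\Xi+tI/\sqrt n$ and $G$ is at most $1/8$ for all large $n$.

*Proof.* **Step 1: choosing $C$.** Let $p(x)=\sum_{j\le m}x^j/j!$. For complex $|x|\le m/4$,
$$|e^x-p(x)|\le\tfrac13(e/4)^m<e^{-m/4}\le|e^x|.$$
So all zeros $x_i$ of $p$ satisfy $|x_i|>m/4$. Let $C$ be a real normal matrix with eigenvalues $-t/x_i$. Then $\|C\|\le1/4$ and $\det(I+zC)=p(tz)=e^{tz}+O(z^{m+1})$. Taking logarithms shows that $\operatorname{tr}C=t$ and $\operatorname{tr}(C^j)=0$ for $2\le j\le m$. Consequently,
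$$\sum_{j\ge2}\frac{(\operatorname{tr}C^j)^2}j\le\sum_{j>m}m16^{-j}\le\frac1{240}. \tag{C.1}$$

**Step 2: the second moment.** Given $U$, the matrix $\Xi+tI/\sqrt n$ is Gaussian with mean $M_U=tI/\sqrt n-\sqrt nUCU^\top$. Its columns are independent with covariance $I-S_U$, where $S_U=UCC^\top U^\top$. Let $V$ be an independent copy of $U$. Gaussian integration shows that the $\chi^2$ divergence from the law of $G$ equals $\mathbb Ee^{\Lambda}-1$, where
$$\begin{aligned}\Lambda={}&-\tfrac n2\log\det(I-S_US_V)+\operatorname{tr}[M_U^\top(I-S_VS_U)^{-1}M_V]\\&-\tfrac12\operatorname{tr}[M_U^\top(I-S_VS_U)^{-1}S_VM_U]-\tfrac12\operatorname{tr}[M_V^\top(I-S_US_V)^{-1}S_UM_V].\end{aligned}$$

Put $H=U^\top V$, so $\|H\|\le1$. Expand the logarithm and the inverses in power series. Implied constants below depend only on $m$.

The terms involving $tI/\sqrt n$ sum to $-t^2+O(\|H\|_F^2+1/n)$. Here $-t^2$ comes from $\operatorname{tr}(M_U^\top M_V)$, using $\operatorname{tr}C=t$.

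Every other term is a multiple of $n$ times the trace of a product of $C$, $C^\top$ and a positive even number of factors $H$ or $H^\top$. With $\omega=\|C^\top HC\|_F^2$, the four parts of $\Lambda$ contribute the quadratic terms
$$\tfrac n2\omega,\qquad n\langle C^\top HC,H\rangle,\qquad-\tfrac n2\omega,\qquad-\tfrac n2\omega.$$
Therefore
$$\Lambda=n\langle C^\top HC,H\rangle-\tfrac n2\|C^\top HC\|_F^2-t^2+O\big(n\|H\|_F^4+\|H\|_F^2+1/n\big). \tag{C.2}$$
For a global bound, estimate two of the $H$ factors in each trace in Frobenius norm and all other factors in operator norm. Summing the geometric series gives
$$\Lambda\le\Big(\frac1{510}+\frac{16}{255}+\frac1{255}\Big)n\|H\|_F^2+O(1)\le\frac n{10}\|H\|_F^2+O(1). \tag{C.3}$$

**Step 3: passing to the limit.** Given $U$ and the preceding columns of $V$, a column $v$ of $V$ is uniform on the unit sphere of a subspace of dimension $d\ge n-m+1$. By Jensen's inequality, $\mathbb E\exp(cd\|U^\top v\|^2)\le\mathbb E\exp(c\chi^2_m)$ conditionally, for all $c>0$. For $n\ge2m$, this gives $\mathbb E\exp(n\|H\|_F^2/5)\le5^{m^2/2}$. By (C.3), $e^\Lambda$ is bounded in $L^2$ and hence uniformly integrable.

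As $n\to\infty$, $\sqrt nH$ converges in law to an $m\times m$ standard Gaussian matrix $\Gamma$. Let $\mathcal C$ be the linear map $\Gamma\mapsto C^\top\Gamma C$, which satisfies $\operatorname{tr}(\mathcal C^j)=(\operatorname{tr}C^j)^2$. By (C.2),
$$\mathbb Ee^\Lambda\to e^{-t^2}\,\mathbb E\exp\big(\langle\mathcal C\Gamma,\Gamma\rangle-\tfrac12\|\mathcal C\Gamma\|_F^2\big)=\frac{e^{-t^2}}{\det(I-\mathcal C)}=\exp\sum_{j\ge2}\frac{(\operatorname{tr}C^j)^2}j.$$
By (C.1), the limiting $\chi^2$ divergence is below $0.005$. Total variation distance is at most half the square root of the $\chi^2$ divergence, which completes the proof. ∎

### C.2 Proof of Theorem 4.1

Take $\gamma=0$ and note that $4^m\alpha\le1/4$. Parts (a) and (b) use the same observation. Suppose that for $\beta=b$, some error law from Lemma C.1 with $q\le2m$ puts $Y$ within total variation distance $1/8$ of $\mathbb P_0$. Then $\mathbb P_0(b\notin\mathrm{CI})\le3/8$. Since $\mathbb P_0(0\notin\mathrm{CI})\le\alpha$, we get
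$$\mathbb P_0(|\mathrm{CI}|\ge b)\ge1/2. \tag{C.4}$$

**Part (a).** Let $b=\sigma/(4\|Z_{>m}\|_F)$, and let $\epsilon$ be i.i.d. $\mathcal N(0,\sigma^2)$ noise minus $b(Z-Z_{>m})$. Then $Y$ is i.i.d. noise plus $bZ_{>m}$. Its total variation distance from $\mathbb P_0$ is $2\Phi(1/8)-1<1/8$, so (C.4) applies. If $Z_{>m}=0$, then (C.4) holds for every $b$, which also settles the infinite cases of (b) and (c).

**Part (b).** By transposing if necessary, assume $N\ge T=n$. Let $\lambda=\|Z_{>m}\|$. The polar decomposition gives $Z_{>m}=\lambda OL$, where $O\in\mathbb R^{N\times n}$ has orthonormal columns and $\|L\|\le1$. For independent $N\times n$ standard Gaussian matrices $G_1,G_2$, define
$$\mathcal T(\Xi)=\sigma\big[(O\Xi+(I-OO^\top)G_1)L+G_2(I-L^\top L)^{1/2}\big].$$
If $\Xi$ is an independent standard Gaussian matrix, then $\mathcal T(\Xi)$ has i.i.d. $\mathcal N(0,\sigma^2)$ entries. Moreover, $\mathcal T(\Xi+cI)=\mathcal T(\Xi)+(c\sigma/\lambda)Z_{>m}$.

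Take $\Xi$ from Lemma C.2, and set
$$b=\frac{\sigma m}{16\lambda\sqrt n},\qquad\epsilon=\mathcal T(\Xi)-b(Z-Z_{>m}).$$
Given $U$, these errors are a fixed matrix of rank at most $2m$ plus Gaussian errors of the form in Example 4. When $\beta=b$, we have $Y=\mathcal T(\Xi+tI/\sqrt n)$. By Lemma C.2, this is within total variation distance $1/8$ of $\mathbb P_0$ once $n\ge n_\alpha$. So (C.4) applies.

**Part (c).** Define $\mathcal T$ as above, with $Z$ in place of $Z_{>m}$. Let $\pi$ be the law of a vector $u\in\mathbb R^n$ whose entries are i.i.d., equal to each of $\pm\sqrt3$ with probability $1/6$ and to zero otherwise. Its moments up to order four are those of a standard Gaussian vector. With independent standard normal variables $g_u$ and $g_{ij}$, set
$$\Xi=\frac1{\sqrt2}\sum_u\sqrt{\pi(u)}\,g_u\,uu^\top+\frac1{\sqrt2}\sum_{i<j}g_{ij}(e_ie_j^\top-e_je_i^\top).$$
Then $\mathcal T(\Xi)$ is a finite sum of independent symmetric shocks of rank at most two. Direct computation gives
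$$\operatorname{Cov}(\Xi_{ij},\Xi_{kl})=\delta_{ik}\delta_{jl}+\tfrac12\delta_{ij}\delta_{kl}.$$
So $\Xi$ has the law of $G+\xi I/\sqrt2$, where $\xi\sim\mathcal N(0,1)$ is independent of $G$.

Thus, with $\beta=0$ and $\epsilon=\mathcal T(\Xi)$, the law of $Y$ is the mixture of the laws $\mathbb P_b$ over $b=\sigma\xi/(\sqrt2\|Z\|)$. Under this mixture, the interval contains both $0$ and $b$ with probability at least $1-2\alpha$. Since $\mathbb P(|\xi|\ge0.3)>3/4$, its length is at least $\sigma/(5\|Z\|)$ with probability greater than $1/2$. The same must then hold under some $\mathbb P_b$. ∎
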